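# The decreasing rearrangements of functions in Morrey smoothness spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how unbounded a function in a generalised Besov–Morrey or Triebel–Lizorkin–Morrey space can be. For positive smoothness we characterise the functions that are dominated by the rearrangement of an element of the space. This decides every embedding into a rearrangement-invariant space. For Besov–Morrey spaces the answer is a weighted Lorentz space. For Triebel–Lizorkin–Morrey spaces, including Sobolev–Morrey spaces, it is the intersection of the classical Lorentz target with an explicit Orlicz space. We also treat smoothness zero and the Besov-type spaces $B^{s,\tau}_{p,q}$. As special cases we settle the questions on growth envelopes and local integrability left open by Haroske, Moura and Skrzypczak.

## 1. Introduction

### 1.1 The problem

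Let $0<p<\infty$, $0<q\le\infty$ and $1/q'=(1-1/q)_+$. Let $\varphi\in\mathcal G_p$, which means that $\varphi>0$ is nondecreasing and $t^{-d/p}\varphi(t)$ is nonincreasing. We normalise $\varphi(1)=1$.

Write $\mathcal D_j$ for the dyadic cubes of side $2^{-j}$ in $\mathbb R^d$, $Q_0=[0,1)^d$, and $\langle h\rangle_P$ for the mean of $h$ over $P$. The Morrey quasi-norm is
$$\|h\|_{\mathcal M}=\sup_{\nu\in\mathbb Z,\;P\in\mathcal D_\nu}\varphi(2^{-\nu})\langle|h|^p\rangle_P^{1/p}.$$
For a sequence of functions $(h_j)_{j\ge0}$ put
$$\|(h_j)\|_{\mathcal N}=\big\|(2^{js}\|h_j\|_{\mathcal M})_j\big\|_{\ell_q},\qquad \|(h_j)\|_{\mathcal E}=\big\|\,\|(2^{js}h_j)_j\|_{\ell_q}\big\|_{\mathcal M},$$
$$\|(h_j)\|_{B}=\sup_{\nu\in\mathbb Z,\;P\in\mathcal D_\nu}\varphi(2^{-\nu})\big\|(2^{js}\langle|h_j|^p\rangle_P^{1/p})_{j\ge\max(\nu,0)}\big\|_{\ell_q}.$$
Applied to the Littlewood–Paley pieces of a distribution, these define the spaces $\mathcal N^s_{\varphi,p,q}$, $\mathcal E^s_{\varphi,p,q}$ and $B^{s,\varphi}_{p,q}$ of [NNS, HL, HLMS].

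For the $\mathcal E$-spaces we always assume that, for some $\varepsilon>0$,
$$\varphi(r)\le C(r/t)^\varepsilon\varphi(t)\qquad(r\le t).\tag{1.1}$$
This is part of their definition when $q<\infty$. They coincide with the spaces $F^{s,\varphi}_{p,q}$ [HLMS]. For $p>1$, $\mathcal E^s_{\varphi,p,2}$ is the Sobolev–Morrey space of order $s$ [NNS].

Throughout, one of the following holds:

- $\Omega$ is a bounded open set containing $[0,1]^d$;
- $\Omega=\mathbb R^d$ and $\lim_{t\to\infty}t^{-d/p}\varphi(t)>0$.

If this limit is zero, the unbounded spaces $\mathcal N^s_{\varphi,p,q}$ admit no rearrangement estimate on $\mathbb R^d$ at all [HMS, Prop. 3.12].

We write $f^*$ for the decreasing rearrangement of $f|_\Omega$, considered on $(0,1)$, and $\mu_g(y)=|\{|g|>y\}|$. A space $X$ is *regular* if $X\subset L_1^{\rm loc}(\mathbb R^d)$. Its *growth envelope function* is $\mathrm{Env}_X(t)=\sup_{\|f\|_X\le1}f^*(t)$. Implicit constants may depend on $d,s,p,q,\varphi,\Omega$.

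We ask for much more than the envelope.

**Definition.** A rearrangement-invariant (r.i.) space $Z$ on $(0,1)$ is the *hull* of $X$ if:

- **(H1)** $\|f^*\|_Z\le C\|f\|_X$ for all $f\in X$.
- **(H2)** For every $g\in Z$ there is $f\in X$, supported in $[0,1]^d$, with $\|f\|_X\le C\|g\|_Z$ and $g^*(t)\le f^*(t/C)$ for all $0<t<1$.

Dilations are bounded on every r.i. quasi-normed lattice $Y$. Hence $\|f^*\|_Y\lesssim\|f\|_X$ holds if and only if $Z\hookrightarrow Y$.

### 1.2 What was known

For classical Besov and Triebel–Lizorkin spaces, descriptions of this kind go back to Netrusov [Ne]. They contain the optimality of the O'Neil–Peetre and Brezis–Wainger–Hansson embeddings.

For $\varphi(t)=t^{d/u}$ the basic embedding is due to Adams [Ad]. Growth envelopes on bounded domains, and the resulting Lorentz embeddings, were studied by Haroske, Moura, Schneider and Skrzypczak [HMSS]. Regularity of the $\mathcal N$- and $\mathcal E$-spaces is characterised in [HMS20]. The Besov-type case $q>p$ is left incomplete there.

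For general $\varphi$, Haroske, Moura and Skrzypczak [HMS] characterised boundedness of $\mathcal N^s_{\varphi,p,q}$ and found the envelope in several cases. They left open:

1. the necessity of their regularity condition for $p<1$ (Theorem 3.9);
2. the envelope for $s>0$, apart from a range of parameters in which $\varphi$ behaves like a power (Proposition 3.16), and in particular the critical case of Example 3.18;
3. the envelope for $s=0$ and $\varphi(0+)>0$, which they placed between $|\log t|^{1/q'}$ and $|\log t|^{2/q'}$ (Proposition 3.14).

Later work [HLMS, HMS26] treats embeddings within these scales and into Lebesgue spaces. It includes an "almost final" answer to the question when $\mathcal E^s_{\varphi,p,q}\hookrightarrow C$. To my knowledge, neither the envelope of $\mathcal E^s_{\varphi,p,q}$ nor the optimal r.i. target of either scale was known for general $\varphi$.

### 1.3 Results

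For $j\ge0$ put
$$w_j=\varphi(2^{-j})^p,\qquad N_j=2^{jd}w_j,\qquad b_j=\frac{2^{-js}}{\varphi(2^{-j})}.$$
Then $w_0=1$, $2^{-d}w_j\le w_{j+1}\le w_j$, and $N_j$ is nondecreasing.

For a nonincreasing function $\Phi$ on $(0,1]$, the Lorentz space $\Lambda_q(\Phi)$ is given by
$$\|g\|_{\Lambda_q(\Phi)}=\big\|\big(2^k/\Phi(\mu_g(2^k))\big)_{k\in\mathbb Z}\big\|_{\ell_q},\qquad 1/\Phi(0):=0 .$$
It is $L_{r,q}$ if $\Phi\approx t^{-1/r}$, and $L_\infty$ if $\Phi\approx1$. If $\Phi\approx\log^{1/q'}(e/t)$ and $q>1$, it is the Brezis–Wainger space $BW_q$, with quasi-norm $\|g^*(t)/\log(e/t)\|_{L_q(dt/t)}$. Note that $BW_\infty=\exp L$. We set $BW_q=L_\infty$ for $q\le1$.

**Theorem 1 (Besov–Morrey spaces).** *Let $s>0$ and*
$$\Phi(t)=\big\|(b_j)_{j:\,w_j\ge t}\big\|_{\ell_{q'}}.$$
*The space $\mathcal N^s_{\varphi,p,q}$ is regular if and only if $(b_jw_j)\in\ell_{q'}$. In that case its envelope is equivalent to $\Phi$ and its hull is $\Lambda_q(\Phi)$.*

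For the $\mathcal E$-scale, divide $\mathbb N_0$ into the intervals
$$I_i=\{j:2^i\le N_j<2^{i+1}\},\qquad i\ge0,$$
called *blocks*. A *profile* is a sequence $\theta_j\ge0$ with $\sum_{j\in I_i}\theta_j\le1$ for every $i$. For $0<t\le1$, a pair $(\theta,J)$ is *$t$-admissible* if $\theta$ is a profile vanishing for $j>J$ and
$$w_J\ge t,\qquad \sum_j\theta_j\le1+\log(w_J/t).$$
Define
$$\Psi(t)=\sup\Big\{\sum_jb_j\theta_j^{1/p}:(\theta,J)\text{ is $t$-admissible}\Big\},\qquad A(y)=\inf\{1/t:\Psi(t)\ge y\},$$
with $\inf\emptyset=\infty$. Clearly
$$\max_{j:\,w_j\ge t}b_j\le\Psi(t)\le\sum_{j:\,w_j\ge t}b_j.\tag{1.2}$$
Let $L^A$ be the Orlicz space with $\|g\|_{L^A}=\inf\{a>0:\int_0^1A(|g|/a)\le2\}$.

Finally, put $\Phi_0(t)=\|(2^{j(d/p-s)})_{j:\,2^{-jd}\ge t}\|_{\ell_{p'}}$. The space $\Lambda_p(\Phi_0)$ is the classical Sobolev target and does not depend on $\varphi$. It equals $L_{p^*,p}$ with $1/p^*=1/p-s/d$ if $s<d/p$, $BW_p$ if $s=d/p$, and $L_\infty$ if $s>d/p$.

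**Theorem 2 (main theorem).** *Let $s>0$. The space $\mathcal E^s_{\varphi,p,q}$ is regular if and only if $\sup_jb_jw_j<\infty$. In that case its envelope is equivalent to $\Psi$, and for every $q$ its hull is*
$$L^A\cap\Lambda_p(\Phi_0).$$
*In particular, $\mathcal E^s_{\varphi,p,q}\hookrightarrow L_\infty$ if and only if $\sum_i\|(b_j)_{j\in I_i}\|_{\ell_{p'}}<\infty$.*

Section 8 shows that neither factor of the intersection can be omitted, and that the logarithmic constraint in the definition of $\Psi$ is needed.

**Theorem 3 (powers).** *Let $\varphi(t)=t^{d/u}$ for $t\le1$, where $p<u<\infty$. For $0<s<d/u$ put $1/r=(1-su/d)/p$. Then $B^{s,\varphi}_{p,q}$ is regular if and only if $r>1$, or $r=1$ and $q\le p$. The regular spaces have the following hulls.*

| | $\mathcal N^s_{\varphi,p,q}$ | $\mathcal E^s_{\varphi,p,q}$ | $B^{s,\varphi}_{p,q}$ |
|---|---|---|---|
| $0<s<d/u$ | $L_{r,q}$ | $L_r$ | $L_{r,\,qr/p}$ |
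| $s=d/u$ | $BW_q$ | $\exp L$ | $\exp L$ |

For the embeddings (H1) in this table, compare [Ad, HMSS, BC]. The point here is (H2). For example, Adams's Lebesgue target $L_r$ has no r.i. improvement, in contrast with the case $u=p$.

At smoothness zero we also use a weaker notion than the hull. We call $Z$ the *optimal Fatou target* of $X$ if (H1) holds and $Z\hookrightarrow Y$ for every r.i. quasi-normed lattice $Y$ that has the Fatou property and satisfies $\|f^*\|_Y\lesssim\|f\|_X$.

**Theorem 4 (smoothness zero).** *None of the spaces is regular for $s<0$. For $s=0$ the following hold.*

1. *Let $\varphi(0+)=0$. The spaces $\mathcal N^0_{\varphi,p,q}$ and $B^{0,\varphi}_{p,q}$ are regular if and only if $p\ge1$ and $q\le\min(p,2)$. The space $\mathcal E^0_{\varphi,p,q}$ is regular if and only if $p\ge1$ and $q\le2$. In these cases the optimal Fatou target is $L_p$.*
2. *Let $\varphi(0+)>0$. Then $\mathcal N^0_{\varphi,p,q}$ is regular if and only if $q\le2$, and its envelope is equivalent to $\log^{1/q'}(e/t)$. For $q<2$ its hull is $BW_q$. For $q=2$ its optimal Fatou target is $\exp L^2$.*
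3. *Let $\varphi(0+)>0$. Then $B^{0,\varphi}_{p,q}$ is regular if and only if $q\le\min(p,2)$. On bounded $\Omega$ its hull is $\exp L$.*

The regularity statements for $\mathcal N^0_{\varphi,p,q}$ with $p\ge1$ or $\varphi(0+)>0$ are already in [HMS].

Theorems 1 and 4 settle the three problems listed in Section 1.2. Theorems 3 and 4 also show that, for $0<\tau\le1/p$ and the limiting smoothness $s=(1-p\tau)\,d\,(1/p-1)_+$,
$$B^{s,\tau}_{p,q}\subset L_1^{\rm loc}\iff q\le\min(p,2).$$
Here $B^{s,\tau}_{p,q}=B^{s,\varphi}_{p,q}$ with $\varphi(t)=t^{d(1/p-\tau)}$. We do not determine the hull of $B^{s,\varphi}_{p,q}$ for $s>0$ and non-power $\varphi$.

## 2. Reduction to dyadic sums

### 2.1 Atoms

We use the atomic decomposition theorem ([NNS], [HL]; see also [HLMS]). Fix an integer $K$ that is large in terms of $d,s,p,q$. An *atom* for $Q\in\mathcal D_j$, $j\ge0$, is a $C^K$ function $a_Q$ supported in $3Q$ with $|\partial^\alpha a_Q|\le2^{j|\alpha|}$ for $|\alpha|\le K$. If $j\ge1$, its moments up to order $K$ vanish.

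For coefficients $\lambda=(\lambda_Q)$ put $\lambda_j=\sum_{Q\in\mathcal D_j}|\lambda_Q|\chi_Q$. Let $\|\lambda\|$ be the $\mathcal N$-, $\mathcal E$- or $B$-norm of $(\lambda_j)$, according to the space $X$. The theorem states:

> If $\|\lambda\|<\infty$, then $\sum\lambda_Qa_Q$ converges in $\mathcal S'$ and has $X$-norm $\lesssim\|\lambda\|$. Every $f\in X$ has such a representation with $\|\lambda\|\lesssim\|f\|_X$.

### 2.2 Upper bounds

Write $f=\sum_jf_j$ with $f_j=\sum_{Q\in\mathcal D_j}\lambda^0_Qa_Q$. Let $\lambda_Q$ be the sum of $|\lambda^0_{Q'}|$ over the cubes $Q'\subset3Q$ of the same size as $Q$. Then
$$|f_j|+2^{-j}|\nabla f_j|\lesssim\lambda_j.\tag{2.1}$$

The function $\lambda_j$ is a sum of $3^d$ translates of $\lambda_j^0$ by vectors of length $\lesssim2^{-j}$. So $\|\lambda\|\lesssim\|f\|_X$ in the $\mathcal N$- and $B$-cases. In the $\mathcal E$-case we only need
$$\varphi(2^{-\nu})^p\Big\langle\sup_{j\ge\max(\nu,0)}(2^{js}\lambda_j)^p\Big\rangle_P\lesssim\|f\|_X^p\qquad(\nu\in\mathbb Z,\ P\in\mathcal D_\nu).\tag{2.2}$$
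To prove this, let $F=\sup_j2^{js}\lambda^0_j$. On $P$ the integrand is at most a constant times the square of the Hardy–Littlewood maximal function of $F^{p/2}\chi_{3P}$. Now apply the $L_2$ maximal theorem.

Let $U$ be the union of the unit dyadic cubes that meet $\Omega$. Either this is a finite union, or $U$ consists of $2^d$ orthants, each exhausted by dyadic cubes with $\varphi(\ell(P))^p\approx|P|$. Hence $\|h\|_{L_p(U)}\lesssim\|h\|_{\mathcal M}$. In the same way, (2.2) and the $B$-norm control the corresponding integrals over $U$.

Put $S\lambda=\sum_j\lambda_j$. If $S\lambda$ is locally integrable on $\Omega$, then $f$ is a function there and $|f|\lesssim S\lambda$.

### 2.3 Lower bounds

For a dyadic cube $Q$, let $Q^\flat$ and $Q^\sharp$ be the images of $[\frac14,\frac12)^d$ and $[\frac12,\frac34)^d$ under the homothety $Q_0\to Q$.

Fix a real $\psi\in C_c^\infty((0,1)^d)$ that equals $1$ on $[\frac14,\frac34]^d$ and has vanishing moments up to order $K$. To obtain one, correct the moments of a cutoff function inside a small ball disjoint from that cube. Its rescaled copy $\psi_Q$ is a fixed multiple of an atom.

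Given integers $0=j_0<j_1<\cdots$ with $j_{n+1}\ge j_n+2$, define the *Cantor tree* $\mathcal C=\bigcup_n\mathcal C_n$ by
$$\mathcal C_0=\{Q_0\},\qquad\mathcal C_{n+1}=\{R\in\mathcal D_{j_{n+1}}:R\subset Q^\flat\text{ for some }Q\in\mathcal C_n\}.$$
The union $E_n$ of the cubes of $\mathcal C_n$ has measure $4^{-nd}$.

For $\lambda\ge0$ supported on $\mathcal C$, let $f_\lambda=\sum\lambda_Q\psi_Q$. This sum is locally finite off the closed null set $\bigcap\overline{E_n}$. So whenever the distribution $f_\lambda$ is a locally integrable function, it equals the pointwise sum a.e. That sum satisfies
$$f_\lambda=\sum_{R\supseteq Q}\lambda_R\quad\text{on }Q^\sharp,\qquad Q\in\mathcal C.$$
Thus the moment conditions cause no cancellation on these sets.

We say that $\lambda$ *attains* $(h,m)$ if, for some $n$, the cubes $Q\in\mathcal C_n$ with $\sum_{R\supseteq Q}\lambda_R\ge h$ have total measure at least $m$. Then
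$$f_\lambda^*(t)\ge h\qquad\text{for }t<4^{-d}m.\tag{2.3}$$

This gives lower bounds for envelopes at $t/C$ rather than at $t$. That is enough, because our candidate envelopes are doubling and $\mathrm{Env}_X\gtrsim1$ on $(0,1)$.

## 3. Proof of Theorem 1

For a sequence $c\ge0$ put $Hc(t)=\sum_{j:\,w_j\ge t}b_jc_j$. Then
$$\sup_{\|c\|_q\le1}Hc(t)=\Phi(t),\qquad\int_0^1Hc=\sum_jb_jw_jc_j.\tag{3.1}$$
Also $\Phi(t/2)\lesssim\Phi(t)$. Indeed, if $J$ is the last index with $w_J\ge t$, the additional indices satisfy $b_j\lesssim2^{-(j-J)s}b_J$.

**Lemma 3.1.** *We have $\|Hc\|_{\Lambda_q(\Phi)}\lesssim\|c\|_q$. Conversely, every $g\in\Lambda_q(\Phi)$ satisfies $g^*\le Hc$ for some $c$ with $\|c\|_q\lesssim\|g\|_{\Lambda_q(\Phi)}$.*

*Proof.* The first part is Maz'ya's truncation argument. Let $\sigma_j=\sum_{i\le j}b_ic_i$, with $\sigma_{-1}=0$, and define $c^{(k)}$ by
$$b_jc_j^{(k)}=\big|(\sigma_{j-1},\sigma_j]\cap(2^{k-1},2^k]\big|.$$
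Apart from at most two end pieces, these lengths form a geometric progression in $k$. So $\|(c_j^{(k)})_k\|_q\lesssim c_j$.

If $\mu_{Hc}(2^k)>0$, then $\mu_{Hc}(2^k)=w_J$, where $J$ is the first index with $\sigma_J>2^k$. Hence
$$2^{k-1}=\sum_{j\le J}b_jc^{(k)}_j\le\Phi(\mu_{Hc}(2^k))\,\|c^{(k)}\|_q .$$
Divide by the value of $\Phi$ and take the $\ell_q$-norm in $k$.

For the converse, let $m_k=\mu_g(2^k)$. If $m_k>0$, use (3.1) to choose $c^{(k)}$ with $Hc^{(k)}(m_k)\ge2^{k+1}$ and $\|c^{(k)}\|_q\le2^{k+2}/\Phi(m_k)$. Put $c=\sup_kc^{(k)}$. If $2^k<g^*(t)\le2^{k+1}$, then $t<m_k$, so $Hc(t)\ge g^*(t)$. ∎

**Lemma 3.2.** *Suppose that $\lambda_j\le b_jc_j$ on $U$ and $\|\lambda_j\|_{L_p(U)}\le2^{-js}c_j$. Put $\tilde c_J=\sup_{j\ge J}2^{-(j-J)s/2}c_j$. Then $\|\tilde c\|_q\lesssim\|c\|_q$ and $(S\lambda)^*\lesssim H\tilde c$.*

*Proof.* The first claim is clear. Summing a geometric series gives
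$$\Big\|\sum_{j>J}\lambda_j\Big\|_{L_p(U)}\lesssim2^{-Js}\tilde c_J.\tag{3.2}$$
If $w_j\ge t$ for all $j$, then $S\lambda\le Hc(t)$. Otherwise let $J$ be the last index with $w_J\ge t$, so that $t>2^{-d}w_J$. By Chebyshev's inequality,
$$(S\lambda)^*(t)\le\sum_{j\le J}b_jc_j+Ct^{-1/p}2^{-Js}\tilde c_J\lesssim H\tilde c(t).\qquad∎$$

**Lemma 3.3.** *For $0\le c\in\ell_q$ there is $\lambda\ge0$ on a Cantor tree, with $\|\lambda\|_{\mathcal N}\lesssim\|c\|_q$, that attains $(Hc(t),t)$ for all $0<t<1$.*

*Proof.* If $\inf_j w_j>0$, take the single coefficient $\lambda_{Q_0}=\sum b_jc_j\lesssim\|c\|_q$.

Otherwise let $j_n=\min\{j:w_j\le4^{-nd}\}$. Then $w_{j_n}>2^{-d}4^{-nd}$, so $j_{n+1}\ge j_n+2$. The associated tree satisfies
$$\|\chi_{E_n}\|^p_{\mathcal M}\le4^{-(n-1)d}.\tag{3.3}$$
To check this, let $P\in\mathcal D_\nu$.

- If $\nu\ge j_n$, then $w_\nu\le4^{-nd}$.
- If $j_k\le\nu<j_{k+1}$ with $k<n$, then $w_\nu\le4^{-kd}$. Moreover $E_n$ has density at most $4^{-(n-k-1)d}$ in each cube of $\mathcal D_{j_{k+1}}$, and hence in $P$.
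- If $\nu<0$, use $\varphi(2^{-\nu})^p\le|P|$.

On $\mathcal C_n$ put $\lambda_Q=\sum_{j_n\le j<j_{n+1}}b_jc_j$. In this range $w_j\approx4^{-nd}$. Since $s>0$, (3.3) gives
$$2^{j_ns}\|\lambda_{j_n}\|_{\mathcal M}\lesssim\max_{j_n\le j<j_{n+1}}c_j ,$$
and so $\|\lambda\|_{\mathcal N}\lesssim\|c\|_q$.

If $4^{-(n+1)d}<t\le4^{-nd}$, then $w_j\ge t$ forces $j<j_{n+1}$. Therefore $\sum_{R\supseteq Q}\lambda_R\ge Hc(t)$ for all $Q\in\mathcal C_n$. ∎

*Proof of Theorem 1.* Lemma 3.2 applies with $c_j=C2^{js}\|\lambda_j\|_{\mathcal M}$. If $(b_jw_j)\in\ell_{q'}$, then (3.1) shows that $S\lambda$ is integrable on every bounded $\Omega$. So the space is regular. The envelope, (H1) and (H2) now follow from the three lemmas, (3.1) and (2.3).

If $(b_jw_j)\notin\ell_{q'}$, choose $0\le c\in\ell_q$ with $\int_0^1 Hc=\infty$. Lemma 3.3 gives an element $f_\lambda$ of the space whose pointwise sum is not integrable on $Q_0$. Hence the space is not regular. ∎

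## 4. Theorem 2: the upper bound

For a profile $\theta$ write $\Theta_j=\sum_{i<j}\theta_i$. By (1.1), $w_j\to0$ and
$$\sum_{j\le\nu}1/w_j\lesssim1/w_\nu.\tag{4.1}$$

**Lemma 4.1.** *Let $0<t\le1$, and let $\theta$ be a profile with $\theta_je^{\Theta_j}\le w_j/t$ for all $j$. Then $\sum_jb_j\theta_j^{1/p}\lesssim\Psi(t)$. Moreover,*
$$\Psi(t/\kappa)\le C_0\kappa^{1/p}\Psi(t)\quad(\kappa\ge1),\qquad\sum_{k=0}^nA(2^k)\lesssim A(2^n).\tag{4.2}$$

*Proof.* The sequence $w_je^{-\Theta_j}$ decreases from $1$ to $0$. Let $J$ be the last index at which it is at least $t$. Since $\theta_J\le1$, the pair $(\theta\chi_{[0,J]},J)$ is $t$-admissible. So the terms with $j\le J$ contribute at most $\Psi(t)$.

For $j>J$,
$$\theta_j/w_j\le e^{-\Theta_{J+1}}/t<1/w_{J+1}\le2^d/w_J.$$
Thus $b_j\theta_j^{1/p}\lesssim2^{-(j-J)s}b_J$. Since $b_J\le\Psi(t)$, the first claim follows.

If $(\theta,J)$ is $(t/\kappa)$-admissible, then $\theta/(e\kappa)$ satisfies the hypothesis of the lemma. This proves the first inequality in (4.2).

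For the second, let $y>\Psi(1)$ and $z\ge C_0y$, and put $\kappa=(z/(C_0y))^p$. If $\Psi(t)\ge z$, the first inequality gives $\Psi(\min(1,\kappa t))\ge y$. So $\kappa t<1$ and $A(y)\le1/(\kappa t)$. Therefore $A(y)\le(C_0y/z)^pA(z)$. Summing over dyadic $y$ proves the claim, since the boundedly many remaining terms are each at most $A(2^n)$. ∎

The next lemma, a standard selection of principal cubes, removes the dependence on $q$.

**Lemma 4.2.** *For $\lambda\ge0$ there is $0\le\lambda'\le\lambda$ such that, for all $Q$, all $\nu\ge0$ and all $0<r\le\infty$,*
$$\sum_{R\supseteq Q}\lambda_R\lesssim\sum_{R\supseteq Q}\lambda'_R,\qquad\|(2^{js}\lambda'_j)_{j\ge\nu}\|_{\ell_r}\le C_r\sup_{j\ge\nu}2^{js}\lambda_j .$$

*Proof.* Starting from the unit cubes, call $Q$ *principal* if $\ell(Q)^{-s}\lambda_Q>2\ell(R)^{-s}\lambda_R$ for every principal $R\supsetneq Q$. Let $\lambda'$ be the restriction of $\lambda$ to the principal cubes.

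A non-principal $Q$ has a principal ancestor $R$ with $\lambda_Q\le2(\ell(Q)/\ell(R))^s\lambda_R$. This gives the first inequality. Along a chain of principal cubes the numbers $\ell(Q)^{-s}\lambda_Q$ at least double. This gives the second. ∎

The key estimate is a pointwise inequality in the spirit of Hedberg [He], with an additional exponential gain of John–Nirenberg type.

**Proposition 4.3.** *Let $\|f\|_{\mathcal E^s_{\varphi,p,q}}\le1$, and let $\lambda$ be as in Section 2.2. There is $G\ge0$ with $\int_UG\le1$ such that*
$$S\lambda\le C\,\Psi\big(1/\max(1,G)\big)\quad\text{a.e. on }U.\tag{4.3}$$
*Moreover $\|(S\lambda)^*\|_{\Lambda_p(\Phi_0)}\lesssim1$.*

*Proof.* Put $\gamma_j=(\delta2^{js}\lambda'_j)^p$. By (2.2) and Lemma 4.2, a small constant $\delta>0$ ensures that
$$R_j:=\mathbb E_j\sum_{i\ge j}\gamma_i\le\frac1{w_j},\qquad\int_U\sum_j\gamma_j\le\frac12 .\tag{4.4}$$
Here $\mathbb E_j$ denotes averaging over the cubes of $\mathcal D_j$. Set
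$$\vartheta_j=w_j\gamma_j\le1,\qquad W_j=\prod_{i<j}(1+\vartheta_i/2),\qquad G=\sum_jW_j\gamma_j .$$

The function $W_{j+1}$ is constant on the cubes of $\mathcal D_j$, and $\vartheta_jR_j\le\gamma_j$. Therefore
$$\mathbb E_j(W_{j+1}R_{j+1})=W_j(1+\vartheta_j/2)(R_j-\gamma_j)\le W_jR_j-\tfrac12W_j\gamma_j .$$
Integrating and telescoping gives $\int_UG\le2\int_UR_0\le1$.

Fix $x$ with $G(x)<\infty$. Let $I$ be a block with first element $\nu$, and let $x\in P\in\mathcal D_\nu$. Then
$$\sum_{j\in I}\vartheta_j(x)=\sum_{j\in I}N_j2^{-jd}\gamma_j(x)\le2N_\nu\int_P\sum_{j\ge\nu}\gamma_j\le2 .$$
So $\theta=\vartheta(x)/3$ is a profile. Since $e^{v/3}\le1+v/2$ on $[0,1]$, we have
$$\theta_je^{\Theta_j}\le\vartheta_j(x)W_j(x)\le w_jG(x).$$
Finally, $S\lambda(x)\lesssim S\lambda'(x)\approx\sum_jb_j\theta_j^{1/p}$. Lemma 4.1 now gives (4.3).

For the last claim, let $c_j=2^{js}\|\lambda'_j\|_{L_p(U)}$. Then $\|c\|_p\lesssim1$ by (4.4), and $\lambda_j'\le2^{j(d/p-s)}c_j$ on $U$. Apply Lemmas 3.2 and 3.1 with $t^{d/p}$ in place of $\varphi$ and $p$ in place of $q$. ∎

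By monotonicity, (4.3) implies $(S\lambda)^*\le C\Psi(1/\max(1,G^*))$. Since $G^*(t)\le1/t$, we obtain
$$(S\lambda)^*\le C\Psi,\qquad\int_0^1A\big((S\lambda)^*/C\big)\le\int_0^1\max(1,G^*)\le2.$$

Suppose $\sup_j b_jw_j<\infty$. Then $\Psi(t)\lesssim1/t$ by (1.2) and (4.1), so $S\lambda\lesssim1+G$. Hence the space is regular, (H1) holds, and the envelope is $\lesssim\Psi$.

If $\sup_j b_jw_j=\infty$, then the subspace $\mathcal N^s_{\varphi,p,\min(p,q,1)}$ is already not regular, by Theorem 1.

## 5. Theorem 2: the lower bound

We build one tree for each level set of $g$, and then superpose the trees without losing the Morrey condition.

By (1.1), we can fix $l\ge2$ with $w_{j+l}\le\frac12 4^{-d}w_j$ for all $j$. Use the Cantor tree with $j_n=ln$. Each of its cubes has $D=2^{(l-2)d}$ children, and
$$N_{j+l}\le(D/2)N_j.\tag{5.1}$$
For $\lambda\ge0$ on this tree put
$$T_\lambda(P)=\sum_{Q\subseteq P}(\ell(Q)^{-s}\lambda_Q)^p|Q|,\qquad[\lambda]=\sup_{n\ge0,\;P\in\mathcal C_n}N_{ln}T_\lambda(P).$$
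We call $T_\lambda(Q_0)$ the *mass* of $\lambda$.

**Lemma 5.1.** *The sequence $\lambda'$ of Lemma 4.2 satisfies $\|\lambda'\|_{\mathcal E}^p\lesssim[\lambda]$. If $\lambda$ attains $(h,m)$, then $\lambda'$ attains $(h/C,m)$.*

*Proof.* The second claim is immediate from Lemma 4.2. For the first, let $\gamma_j=(2^{js}\lambda_j)^p$. By the same lemma it suffices to bound $\varphi(2^{-\nu})^p\langle\sum_j\gamma_j\rangle_P$ for $P\in\mathcal D_\nu$.

For $\nu<0$ this is at most the mass. For $\nu\ge0$, the cube $P$ contains at most $2^{ld}$ cubes of $\mathcal C_{\lceil\nu/l\rceil}$. So $\int_P\sum_{j\ge\nu}\gamma_j\lesssim[\lambda]/N_\nu=[\lambda]\,|P|/w_\nu$. The terms with $j<\nu$ are handled by $\gamma_j\le[\lambda]/w_j$ and (4.1). ∎

**Lemma 5.2 (homogeneous trees).** *Let $\theta$ be a profile, $0\le\epsilon\le1$ and $V\subset\mathbb N_0$. Put*
$$\rho_j=\epsilon2^{-\Theta_j},\qquad x_j=\max(1,\rho_jN_j).$$
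*There is $\lambda$ with $[\lambda]\lesssim1$ and mass $\lesssim\sum_{j\in V}\theta_jx_j/N_j$ that attains, for every $J\ge0$, the pair*
$$\Big(\sum_{j\in V,\,j\le J}b_j\theta_j^{1/p},\ \max(2^{-Jd},\rho_Jw_J)\Big).$$

*Proof.* The definition of a profile, and the inequality $1-2^{-v}\ge v/2$ on $[0,1]$, give
$$\sum_{j\ge\nu}\theta_j/N_j\le4/N_\nu,\qquad\sum_{j\ge\nu}\rho_j\theta_j\le2\rho_\nu.\tag{5.2}$$

For $i\le j$, at most $2+\log_2(N_j/N_i)$ blocks meet $[i,j]$. This bounds $\Theta_j-\Theta_i$ and yields $x_i\le4x_j$. Also $x_0=1$, and $x_{j+l}\le Dx_j$ by (5.1).

Let $y_n$ be the least power of $2$ with $y_n\ge\max_{k\le n}x_{lk}$. Then $y_0=1$, the ratio $y_{n+1}/y_n$ is an integer in $[1,D]$, and $x_{ln}\le y_n\le8x_j$ for all $j\ge ln$.

Choose a subtree in which each cube of generation $n$ keeps $y_{n+1}/y_n$ children. On its $y_n$ cubes of generation $n$ put
$$\lambda_Q=\sum_{j\in V,\ ln\le j<l(n+1)}b_j\theta_j^{1/p},$$
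and put $\lambda_Q=0$ elsewhere.

We have $(2^{js}b_j)^p2^{-jd}=1/N_j$. Hence a cube $P$ of the subtree at level $\nu=ln$ satisfies
$$T_\lambda(P)\lesssim\frac1{x_\nu}\sum_{j\in V,\,j\ge\nu}\frac{\theta_jx_j}{N_j}\le\frac1{x_\nu}\Big(\frac4{N_\nu}+2\rho_\nu\Big)\le\frac6{N_\nu}.$$
This bounds both $[\lambda]$ and the mass.

Finally, $2^{-jd}x_j=\max(2^{-jd},\rho_jw_j)$ is nonincreasing. So generation $\lfloor J/l\rfloor$ of the subtree has measure at least $2^{-Jd}x_J$, and the stated pair is attained. ∎

**Lemma 5.3 (superposition).** *Let $(\lambda^k)$ be a countable family with $[\lambda^k]\le C_1$ for each $k$, and with total mass at most $C_1$. Then there is $\lambda$ with $[\lambda]\le2C_1$ that attains every pair attained by some $\lambda^k$.*

*Proof.* An automorphism of the rooted $D$-ary tree $\mathcal C$ does not change the attained pairs. We construct automorphisms $\pi_k$, generation by generation, such that
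$$\Sigma(P):=\sum_kT_{\lambda^k}(\pi_kP)\le2C_1/N_{ln}\qquad(P\in\mathcal C_n).$$
Then $\lambda=\sup_k\lambda^k\circ\pi_k$ has the required properties. The inequality holds at the root.

Suppose the cubes $\pi_kP$ have been chosen for some $P\in\mathcal C_n$. For each $k$, the values of $T_{\lambda^k}$ on the children of $\pi_kP$ form a vector in $[0,\eta]^D$, where $\eta=C_1/N_{l(n+1)}$.

Add these vectors one at a time. Before adding a vector, permute it so that it is ordered oppositely to the current sum. If two oppositely ordered vectors each have oscillation (maximum minus minimum) at most $\eta$, then so does their sum. Hence the total has oscillation at most $\eta$.

The permutations define $\pi_k$ on the children $P'$ of $P$. By (5.1),
$$\Sigma(P')\le\Sigma(P)/D+\eta\le2C_1/N_{l(n+1)}.\qquad∎$$

### The envelope

Let $(\theta,J)$ be $t$-admissible. Lemma 5.2 with $\epsilon=1$ and $V=\mathbb N_0$ gives a sequence attaining $(\sum b_j\theta_j^{1/p},\,t/e)$. By Lemma 5.1, (2.3) and (4.2), the envelope is $\gtrsim\Psi$.

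Every finitely supported profile is admissible for small $t$. So duality in each block gives $\Psi(0+)=\sum_i\|b\|_{\ell_{p'}(I_i)}$. If this sum is finite, then $b$ is bounded and the space is regular. Together with translation invariance, this proves the criterion for embedding into $L_\infty$.

### Proof of (H2)

Let $\int_0^1A(|g|)\le2$ and $\|g\|_{\Lambda_p(\Phi_0)}\le1$. Put $m_k=\mu_g(2^k)$. By (4.2), the numbers
$$e_k=A(2^k)m_k+\big(2^k/\Phi_0(m_k)\big)^p\qquad(k\ge0,\ m_k>0)$$
satisfy $\sum_ke_k\lesssim1$.

We first define one auxiliary sequence. Choose a profile $\theta^\circ$ with
$$\sum_{j\in I}b_j(\theta^\circ_j)^{1/p}=\|b\|_{\ell_{p'}(I)}\quad\text{for every finite block }I.$$
Let $\lambda^\circ$ be given by Lemma 5.2 for $\theta^\circ$, $\epsilon=0$ and $V=\mathbb N_0$. Then $[\lambda^\circ]\lesssim1$, so its mass is also $\lesssim1$.

**Claim.** *Let $k\ge0$ and $m_k>0$. The pair $(2^k/8,\,m_k/16)$ is attained either by $\lambda^\circ$, or by some $\lambda^k$ with $[\lambda^k]\lesssim1$ and mass $\lesssim e_k$.*

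Write $h=2^k$ and $m=m_k$, and note that $A(h)m\le2$. Choose $t$ with $\Psi(t)\ge h$ and $1/t\le2A(h)$. Then choose a $t$-admissible pair $(\theta,J)$ with $\sum b_j\theta_j^{1/p}\ge h/2$.

Put $\epsilon=m/(4t)$, so that $\epsilon\le A(h)m/2\le1$. Let $\rho_j$ be as in Lemma 5.2. By admissibility,
$$\rho_jw_j\ge\epsilon t/e\ge m/16\qquad(j\le J).\tag{5.3}$$
Let $V=\{j\le J:\rho_jN_j\ge1\}$.

*Case 1: $\sum_{j\in V}b_j\theta_j^{1/p}\ge h/4$.* By (5.3), Lemma 5.2 gives a sequence attaining $(h/4,m/16)$. By (5.2), its mass is $\lesssim\sum\rho_j\theta_j\le2\epsilon\le e_k$.

Suppose now that Case 1 fails. Let $L$ be the largest integer with $2^{-Ld}\ge m/16$. Every $j\le J$ outside $V$ satisfies $2^{-jd}>\rho_jw_j\ge m/16$, and hence $j\le L$. Therefore $\sum_{j\le L}b_j\theta_j^{1/p}\ge h/4$.

Let $\nu$ be the first element of the block containing $L$, and put
$$\beta=\sum_{I_i\subset[0,\nu)}\|b\|_{\ell_{p'}(I_i)},\qquad\beta'=\|b\|_{\ell_{p'}([\nu,L])}.$$
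By Hölder's inequality in each block, $\beta+\beta'\ge h/4$. This leaves two cases.

*Case 2: $\beta\ge h/8$.* The sequence $\lambda^\circ$ attains $(\beta,2^{-Ld})$, as required.

*Case 3: $\beta<h/8\le\beta'$.* Since $2^{j(d/p-s)}=b_jN_j^{1/p}$, we have
$$\Phi_0(m)\le N_L^{1/p}(\beta+\beta')\le2N_L^{1/p}\beta'.$$
Choose a profile $\tilde\theta$ supported in $[\nu,L]$ with
$$\sum_j\tilde\theta_j=\big(h/(8\beta')\big)^p,\qquad\sum_jb_j\tilde\theta_j^{1/p}=h/8.$$
Apply Lemma 5.2 to $\tilde\theta$ with $\epsilon=0$ and $V=\mathbb N_0$. The result attains $(h/8,2^{-Ld})$, and its mass is
$$\lesssim\frac{(h/\beta')^p}{N_L}\lesssim\Big(\frac h{\Phi_0(m)}\Big)^p\le e_k .$$
This proves the claim.

Now superpose, by Lemma 5.3, the sequences $\lambda^k$, a single copy of $\lambda^\circ$, and the sequence whose only nonzero coefficient is $\lambda_{Q_0}=1$. Lemma 5.1 and (2.3) give $f$ of bounded norm such that $f^*(t/C)\gtrsim1$ for $t<1$, and $f^*(t/C)\gtrsim2^k$ for $t<m_k$ and all $k\ge0$. Hence $f^*(t/C)\gtrsim g^*(t)$. This completes the proof of Theorem 2. ∎

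## 6. Proof of Theorem 3

Here $N_j=2^{jd(1-p/u)}$ grows geometrically.

### The case $0<s<d/u$

The sequence $b_j=w_j^{-1/r}$ also grows geometrically. So $\Phi\approx\Psi\approx t^{-1/r}$, by (1.2). Since $r>p^*$, we have $L_r(0,1)\subset L_{p^*,p}(0,1)$. Theorems 1 and 2 therefore give the first two entries of the table.

For the upper bound in the $B$-case, let $\|\lambda\|_B\le1$. Then $\lambda_j\le b_j$, so $\sum_{j\le J}\lambda_j\le C_1b_J$. The numbers $c_j=2^{js}\|\lambda_j\|_{L_p(U)}$ satisfy $\|c\|_q\lesssim1$. By (3.2),
$$|\{x\in U:S\lambda>2C_1b_J\}|\lesssim(2^{-Js}\tilde c_J/b_J)^p=b_J^{-r}\tilde c_J^{\,p}.$$
Hence $(S\lambda)^*$ is bounded in $L_{r,qr/p}(0,1)$. This is the mechanism behind the refined Sobolev inequalities of [BC].

Conversely, let $g\in L_{r,qr/p}$, and use the tree of Section 5. Put $\epsilon_n=b_{ln}^r\mu_g(b_{ln})$. If the norm of $g$ is a sufficiently small constant, then $\|\epsilon\|_{q/p}\le1$. Put
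$$y_n=\max(1,\lceil\epsilon_nN_{ln}\rceil).$$
By (5.1), $y_n\le D^n$.

For each $n$ separately, choose $y_n$ cubes of $\mathcal C_n$ by dividing this number as evenly as possible at each branching. Give these cubes the coefficient $b_{ln}$. The resulting $\lambda$ attains $(1,1)$ and all the pairs $(b_{ln},\mu_g(b_{ln}))$. So $f_\lambda^*(t/C)\gtrsim g^*(t)$.

A cube $P\in\mathcal C_k$ with $k\le n$ contains at most $\lceil y_nD^{-k}\rceil$ of the chosen cubes. Since $N_{lk}\le D^k$,
$$w_{lk}\big\langle(2^{lns}\lambda_{ln})^p\big\rangle_P\le\frac{N_{lk}}{N_{ln}}\lceil y_nD^{-k}\rceil\le\epsilon_n+2\frac{N_{lk}}{N_{ln}}.$$
The right side is bounded in $\ell_{q/p}(\{n\ge k\})$, uniformly in $k$. Other dyadic cubes reduce to tree cubes as in Lemma 5.1. Thus $\|\lambda\|_B\lesssim1$.

By Section 2, the space is therefore regular exactly when $L_{r,qr/p}(0,1)\subset L_1$. This is the stated condition. In that case the hull is $L_{r,qr/p}$.

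### The case $s=d/u$

Now $b_j=1$, and Theorem 1 gives the hull $BW_q$ for $\mathcal N^s_{\varphi,p,q}$. The other two spaces embed into $\mathcal N^s_{\varphi,p,\infty}$, whose hull is $\exp L$.

For the converse, put $\lambda_Q=1$ along one infinite branch of the tree. Since $N_j$ grows geometrically, both $\|\lambda\|_B$ and $[\lambda]$ are finite. This sequence attains $(n+1,2^{-lnd})$ for every $n$, which proves (H2) for $\exp L$. ∎

## 7. Proof of Theorem 4

### Necessary conditions

Suppose $X$ is regular. By the closed graph theorem, $\|f\|_{L_1(Q_0)}\lesssim\|f\|_X$. Apply this to $\sum\pm\lambda_Q\psi_Q$ and use Khintchine's inequality. For $\lambda$ supported on finitely many subcubes of $Q_0$, we get
$$\int\Big(\sum_Q\lambda_Q^2\chi_{Q^\flat}\Big)^{1/2}\lesssim\|\lambda\|.\tag{7.1}$$
Taking $\lambda_j=\chi_{Q_0}$ at one high level shows that $s\ge0$. Now let $s=0$.

- Take $\lambda_j=\chi_{Q_0}$ for $0\le j<n$. Then (7.1) gives $\sqrt n\lesssim n^{1/q}$, so $q\le2$.
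- If $\varphi(0+)=0$, take $\lambda_{j_n}=\chi_{E_n}$ as in (3.3). Then $4^{-nd}\lesssim4^{-nd/p}$, so $p\ge1$.

It remains to show that $q\le p$ in the $B$-case, and in the $\mathcal N$-case when $\varphi(0+)=0$. Suppose $q>p$.

Let $n=2^{kd}$ and $M\in\mathbb N$. Choose levels $\nu_1<\dots<\nu_{Mn}$ with gaps at least $k+2$. If $\varphi(0+)=0$, also require $w_{\nu_1}\le1/n$. Inside each cube of $\mathcal D_{\nu_i}$ in $Q_0$, select one $Q\in\mathcal D_{\nu_i+k}$ and put $\lambda_Q=1$.

The sum in (7.1) then counts $Mn$ independent events, each of probability $4^{-d}/n$. So the left side is $\gtrsim\sqrt M$ for large $M$.

On the other hand,
$$\|\lambda\|_B\lesssim1+M^{1/q}n^{1/q-1/p}.$$
Indeed, for $P\in\mathcal D_\nu$, all but at most one of the levels $j=\nu_i+k\ge\nu$ satisfy $\langle\lambda_j^p\rangle_P\le1/n$. If $\varphi(0+)=0$, the same bound holds for $\|\lambda\|_{\mathcal N}$, because $\|\lambda_j\|^p_{\mathcal M}\le1/n$ at every level.

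Letting $n\to\infty$ and then $M\to\infty$ contradicts (7.1).

### Part 1

Keep only the atoms of $f$ whose supports meet $\Omega$. Their sum agrees with $f$ on $\Omega$ and lies in the classical space $B^0_{p,q}$ or $F^0_{p,q}$. For the stated parameters these spaces embed into $L_p$ [ST]. This gives regularity and (H1).

Conversely, let $0\le g\in L_p(0,1)$ be nonincreasing. With the sets $E_k$ of Lemma 3.3, put
$$h_n=\max_{k\le n}g(4^{-(k+1)d})\chi_{E_k}.$$
By (3.3),
$$\|h_n\|^p_{\mathcal M}\lesssim\sum_kg(4^{-(k+1)d})^p\,4^{-kd}\lesssim\|g\|_p^p.$$
The function $F_n=\sum_{Q\in\mathcal D_{j_n}}\langle h_n\rangle_Q\psi_Q$ uses only one level. So $\|F_n\|_X\lesssim\|g\|_p$ in all three scales. Moreover $F_n^*(4^{-d}t)\ge g(t)$ for $t\ge4^{-(n+1)d}$. The Fatou property now gives $\|g\|_Y\lesssim\|g\|_p$.

### Part 2

Let $q\le2$ and $c_j=\|\lambda_j\|_{\mathcal M}$, with $\lambda$ as in Section 2.2. Since $\varphi(0+)>0$, we have $\|\lambda_j\|_{L_r(U)}\lesssim c_j$, uniformly for $p\le r\le\infty$.

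We claim that for $V\subset\mathbb N_0$ and $\max(p,2)\le r<\infty$,
$$\Big\|\sum_{j\in V}f_j\Big\|_{L_r(U)}\le C\sqrt r\,\Big(\sum_{j\in V}c_j^2\Big)^{1/2},\tag{7.2}$$
with $C$ independent of $r$. As in Seeger and Trebels [SeT], we compare with a dyadic martingale. Put $\mathbb D_0=\mathbb E_0$ and $\mathbb D_i=\mathbb E_i-\mathbb E_{i-1}$.

For $i>j$, (2.1) gives $|\mathbb D_if_j|\lesssim2^{j-i}\lambda_j$.

For $i\le j$ and $P\in\mathcal D_i$, the atoms with $3Q\subset P$ integrate to zero over $P$. The other atoms meet $P$ only in a boundary layer of relative measure $\lesssim2^{i-j}$. By Cauchy–Schwarz,
$$|\mathbb E_if_j|\lesssim2^{(i-j)/2}(\mathbb E_i\lambda_j^2)^{1/2}.$$
In both cases $\|\mathbb D_if_j\|_r\lesssim2^{-|i-j|/2}c_j$.

For $r\ge2$ we have, by [BCL],
$$\tfrac12\big(\|x+y\|_r^2+\|x-y\|_r^2\big)\le\|x\|_r^2+(r-1)\|y\|_r^2.$$
Apply this with $x=\mathbb E_{i-1}F$ and $y=\mathbb D_iF$, noting that $\|x-y\|_r\ge\|x\|_r$. Summing over $i$ gives $\|F\|_r^2\le2r\sum_i\|\mathbb D_iF\|_r^2$. Young's convolution inequality now proves (7.2) for finite $V$, and hence for all $V$. In particular the space is regular.

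Let $(c_i^*)_{i\ge1}$ be the decreasing rearrangement of $c$, and let $n\ge\max(p,2)$ be an integer. As for Rademacher sums [MS], estimate the $n$ levels with the largest $c_j$ in $L_\infty$, and the rest by (7.2) with $r=n$. This gives
$$f^*(e^{-n})\lesssim\sum_{i\le n}c_i^*+\sqrt n\Big(\sum_{i>n}(c_i^*)^2\Big)^{1/2}\lesssim n^{1/q'}\|c\|_q.\tag{7.3}$$
This is the upper bound for the envelope. It also proves (H1) for $q\le1$ and for $q=2$.

For $1<q<2$ we need $\sum_n(f^*(e^{-n})/n)^q\lesssim\|c\|_q^q$. The first term in (7.3) is handled by Hardy's inequality. For the second,
$$\sum_n\Big(\frac1n\sum_{i>n}(c^*_i)^2\Big)^{q/2}\lesssim\sum_k2^{k(1-q/2)}\sum_{m\ge k}2^{mq/2}(c^*_{2^m})^q\lesssim\sum_m2^m(c^*_{2^m})^q\lesssim\|c\|_q^q .$$

For the lower bounds, note that $\|\lambda_j\|_{\mathcal M}\le2^{jd/p}\|\lambda_j\|_{L_p(\mathbb R^d)}$ for any $\lambda$. So $B^{d/p}_{p,q}\hookrightarrow\mathcal N^0_{\varphi,p,q}$. Theorem 1, applied to $B^{d/p}_{p,q}$, gives (H2) for $BW_q$ and the lower bound for the envelope.

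Finally let $q=2$, and let $\tilde\psi$ be the periodic extension of $\psi$. The functions
$$n^{-1/2}\chi_{Q_0}(x)\sum_{i=1}^n\tilde\psi(2^{\nu_i}x),\qquad0\le\nu_1<\dots<\nu_n,$$
are bounded in $\mathcal N^0_{\varphi,p,2}$. For fixed $n$, as the gaps between the $\nu_i$ tend to infinity, the summands converge jointly in law to independent copies of $\psi$, which has mean zero.

By the central limit theorem, some sequence of these functions converges in law to a nondegenerate Gaussian variable $\xi$. Their rearrangements converge pointwise to $\xi^*$, and $\xi^*(t/2)\approx\sqrt{\log(e/t)}$. By the Fatou property, $\exp L^2\hookrightarrow Y$.

### Part 3

Let $q\le\min(p,2)$ and $\|\lambda\|_B\le1$. Then $\lambda_j\lesssim1$, and therefore $\langle\lambda_j^2\rangle_P\lesssim\langle\lambda_j^p\rangle_P^{\min(p,2)/p}$. It follows that
$$\sum_{j\ge\nu}\langle\lambda_j^2\rangle_P\lesssim1\qquad(\nu\ge0,\ P\in\mathcal D_\nu).$$
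Hence the space embeds into $B^{0,1/2}_{2,2}=\mathrm{bmo}$ (see [HT] for this identity). The John–Nirenberg inequality gives (H1) for $\exp L$.

For (H2), put $\lambda_Q=1$ on the Cantor tree with $j_n=2n$, which is a single branch. This sequence has finite $B$-norm and attains $(n+1,4^{-nd})$ for every $n$. ∎

## 8. Two examples

**The passage from Lorentz to Orlicz targets.** Let $p\ge1$ and $0<s<d/p$. Let $\varphi(t)\approx t^{d/p}\log^a(e/t)$ for $t\le1$, with $a\ge0$. By (1.2),
$$\Psi(t)\approx t^{-1/p^*}\log^{-\alpha}(e/t),\qquad\alpha=aps/d.$$
So the hull of $\mathcal E^s_{\varphi,p,q}$ consists of the functions $g$ with
$$\int_0^1\big(t^{1/p^*}g^*(t)\big)^p\frac{dt}t<\infty\qquad\text{and}\qquad\int_0^1\big(t^{1/p^*}\log^\alpha(e/t)\,g^*(t)\big)^{p^*}\frac{dt}t<\infty .$$
The first condition implies the second only for $a=0$. By Hölder's inequality and its converse, the second implies the first exactly when $a>1/p$. Thus the hull is a Lorentz space for $a=0$ and an Orlicz space for $a>1/p$. For $0<a\le1/p$ both conditions are needed.

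**The logarithmic constraint is needed.** Let $d=3$ and $p=s=1$, and choose integers $0=J_0<J_1<\cdots$. Put
$$b_j=\max\Big(2^{-(j-J_{n-1})/2},\ \frac1{1+J_n-j}\Big)\quad(J_{n-1}\le j\le J_n),\qquad w_j=2^{-j}/b_j .$$
Then $\sqrt2\le w_j/w_{j+1}\le4$. So these values come from some $\varphi\in\mathcal G_1$ satisfying (1.1), and each block has at most one element.

Take $t=w_{J_n}$. Every $t$-admissible pair satisfies $J\le J_n$ and $\sum\theta_j\le2(1+J_n-J)$. Hence $\Psi(t)\le J_{n-1}+6$.

Without the logarithmic constraint, the supremum would be $\sum_{j\le J_n}b_j\ge\log(J_n-J_{n-1})$. This is also the bound given by the usual splitting into low and high frequencies. If $J_n$ grows fast enough, it exceeds the true envelope by an unbounded factor.

## References

- **[Ad]** D. R. Adams, A note on Riesz potentials, *Duke Math. J.* 42 (1975), 765–778.
- **[BC]** H. Bahouri, A. Cohen, Refined Sobolev inequalities in Lorentz spaces, *J. Fourier Anal. Appl.* 17 (2011), 662–673.
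- **[BCL]** K. Ball, E. Carlen, E. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, *Invent. Math.* 115 (1994), 463–482.
- **[He]** L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972), 505–510.
- **[HL]** D. D. Haroske, Z. Liu, Generalized Besov-type and Triebel–Lizorkin-type spaces, *Studia Math.* 273 (2023), 161–199.
- **[HLMS]** D. D. Haroske, Z. Liu, S. D. Moura, L. Skrzypczak, Embeddings of generalised Morrey smoothness spaces, arXiv:2310.18282.
- **[HMS]** D. D. Haroske, S. D. Moura, L. Skrzypczak, On a bridge connecting Lebesgue and Morrey spaces in view of their growth properties, *Anal. Appl.* (2024). Numbering follows arXiv:2305.00055.
- **[HMS20]** D. D. Haroske, S. D. Moura, L. Skrzypczak, Some embeddings of Morrey spaces with critical smoothness, arXiv:1905.09703.
- **[HMS26]** D. D. Haroske, S. D. Moura, L. Skrzypczak, Compact embeddings of generalised Morrey smoothness spaces on bounded domains, arXiv:2603.06129.
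- **[HMSS]** D. D. Haroske, S. D. Moura, C. Schneider, L. Skrzypczak, Unboundedness properties of smoothness Morrey spaces of regular distributions on domains, *Sci. China Math.* 60 (2017), 2349–2376.
- **[HT]** D. D. Haroske, H. Triebel, Morrey smoothness spaces: a new approach, arXiv:2110.10609.
- **[MS]** S. J. Montgomery-Smith, The distribution of Rademacher sums, *Proc. Amer. Math. Soc.* 109 (1990), 517–522.
- **[Ne]** Yu. V. Netrusov, Embedding theorems for Besov spaces into ideal spaces, and Embedding theorems for Lizorkin–Triebel spaces, *Zap. Nauchn. Sem. LOMI* 159 (1987).
- **[NNS]** S. Nakamura, T. Noi, Y. Sawano, Generalized Morrey spaces and trace operator, *Sci. China Math.* 59 (2016), 281–336.
- **[SeT]** A. Seeger, W. Trebels, Low regularity classes and entropy numbers, *Arch. Math.* 92 (2009), 147–157.
- **[ST]** W. Sickel, H. Triebel, Hölder inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type, *Z. Anal. Anwend.* 14 (1995), 105–140.
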